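\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\IR}{\mathbb{R}}
\newcommand{\bi}{\Delta^2}
\newcommand{\la}{\lambda}
\newcommand{\E}{\varepsilon}

\title{The critical dimension of the clamped MEMS problem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\bi u=\frac{\la}{(1-u)^2}$ on the unit ball $B\subset\IR^N$, with $u=\partial_\nu u=0$ on $\partial B$. Cowan, Esposito, Ghoussoub and Moradifam proved that its extremal solution is regular for $N\le 8$ and singular for $N\ge 9$. We give a short proof of their theorem, in which both halves come from one maximum principle for radial functions. All dimensions $N\ge9$ are treated at once, by means of the two functions $(1-|x|^{4/3})^2$ and $|x|^{-2}(1-|x|^2)^2$. The proof needs no Hardy--Rellich inequality, no auxiliary boundary value problem and no computer verification.
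\end{abstract}

\section{Introduction}

An elastic plate, clamped along its edge and attracted by a rigid electrode at height $1$, is a basic model of an electrostatic MEMS device \cite{PB,LY}. When stretching is neglected and the plate occupies the unit ball $B\subset\IR^N$, the deflection $u$ solves
\[
\left\{\begin{array}{ll}
\bi u=\dfrac{\la}{(1-u)^2} & \text{in } B,\\[2mm]
0<u<1 & \text{in } B,\\[1mm]
u=\partial_\nu u=0 & \text{on }\partial B,
\end{array}\right.\eqno{(P)_\la}
\]
where $\la>0$ measures the applied voltage. Solutions exist up to a pull-in value $\la^*$, and as $\la\nearrow\la^*$ the smallest ones increase to the \emph{extremal solution} $u^*$. One asks whether $u^*$ touches the electrode. For the membrane model, in which $-\Delta$ replaces $\bi$, it does so on the ball exactly when $N\ge8$ (see \cite{GG}). For the plate, the answer is due to Cowan, Esposito, Ghoussoub and Moradifam \cite{CEGM}.

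\begin{thm}\label{main}
If $1\le N\le8$, the unique extremal solution $u^*$ of $(P)_{\la^*}$ is regular, that is, $\sup_Bu^*<1$. If $N\ge9$, it is singular, that is, $\sup_Bu^*=1$.
\end{thm}

\noindent The proof in \cite{CEGM} follows the approach of D\'avila, Dupaigne, Guerra and Montenegro \cite{DDGM} to $\bi u=\la e^u$. It first develops a theory of weak and extremal solutions for non-homogeneous boundary data, with comparison principles based on Moreau's decomposition. The hardest dimensions are those just above $8$; the range $9\le N\le16$ had been left open in \cite{CEG}. In \cite{CEGM} the dimensions $N\ge9$ are divided into four ranges and three improved Hardy--Rellich inequalities are used, two of them derived from the Bessel pairs of \cite{GM}. For $9\le N\le30$ the required pointwise inequalities are checked with Maple. Moradifam's treatment of the exponential case \cite{Mor} is of the same kind.

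\medskip\noindent The purpose of this note is to give a proof that can be checked by hand. We keep the outline of \cite{DDGM,CEGM}. In low dimensions, a singular $u^*$ would lie above $1-C|x|^{4/3}$, and this violates stability. In high dimensions, a singular sub-solution controls the linearized operator, so that the branch could be continued past a regular $u^*$. Our sub-solution $(1-|x|^{4/3})^2$ is the member $m=\frac83$ of the family $w_m$ of \cite{CEGM}, where the values $m=2$, $2.8$ and $3$ are used.

Two things are different. First, we control the linearized operator by a positive super-solution instead of a quadratic form. This gives a maximum principle (Lemma \ref{mp}) which yields every comparison we need, without rescaling or changing the boundary data. Second, for all $N\ge9$ the super-solution can be taken to be $|x|^{-2}(1-|x|^2)^2$ plus a constant. The computations then reduce to one use of the arithmetic--geometric mean inequality and one factorization, both given in the Appendix. We also recover the two-sided pointwise bound on $u^*$ from \cite{CEGM} (Corollary \ref{bounds}), but we do not pursue the numerical estimates of $\la^*$ given there.

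\medskip\noindent We now fix the setting. Let
\[
\la^*:=\sup\{\la>0:\ (P)_\la\text{ has a classical solution}\}.
\]
Classical solutions are smooth on $\bar B$ by elliptic regularity \cite{ADN}. Like \cite{CEGM}, we start from the following facts, due to Cassani, do \'O and Ghoussoub. They hold in every dimension.

\begin{thm}[\cite{CDG}]\label{branch}
One has $0<\la^*<\infty$. For $0<\la<\la^*$, problem $(P)_\la$ has a minimal classical solution $u_\la$. It is radial, decreasing in $|x|$, increasing in $\la$, and satisfies
\begin{equation}\label{stab}
2\la\int_B\frac{\phi^2}{(1-u_\la)^3}\le\int_B(\Delta\phi)^2\qquad\text{for all }\phi\in H_0^2(B).
\end{equation}
The pointwise limit $u^*:=\lim_{\la\nearrow\la^*}u_\la$ is the unique weak solution of $(P)_{\la^*}$.
\end{thm}

\noindent Here a weak solution is a function $0\le u\le1$ with $(1-u)^{-2}\in L^1(B)$ and $\int_Bu\bi\phi=\la\int_B(1-u)^{-2}\phi$ for all $\phi\in C^4(\bar B)\cap H_0^2(B)$. The last assertion accounts for the word ``unique'' in Theorem \ref{main} and is not used below.

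\medskip\noindent We write radial functions as functions of $r=|x|$, and we work with the gaps $v_\la:=1-u_\la$ and $v^*:=1-u^*$. Thus
\[
\bi v_\la=-\la v_\la^{-2},\qquad v_\la(1)=1,\qquad v_\la'(1)=0,
\]
and $u^*$ is singular if and only if $v^*(0)=0$. We shall often use the formula
\begin{equation}\label{power}
\bi r^m=m(m-2)(m+N-2)(m+N-4)\,r^{m-4},
\end{equation}
in particular
\[
\bi r^{4/3}=-\bar\la\,r^{-8/3},\qquad\text{where}\quad\bar\la:=\tfrac89\left(N-\tfrac23\right)\left(N-\tfrac83\right),
\]
as well as the convexity inequality
\begin{equation}\label{convex}
s^{-2}-t^{-2}\ge 2t^{-3}(t-s)\qquad(s,t>0).
\end{equation}

\section{A maximum principle for radial functions}

Let $X$ be the vector space of functions on $(0,1]$ spanned by the radial functions in $C^\infty(\bar B)$ and the powers $r^m$ with $m>4-N$. Differential inequalities in $X$ are understood pointwise, for $0<r<1$. We begin with a well-known radial form of Boggio's principle \cite{Bog} (compare \cite{Sor,DDGM,LW}).

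\begin{lemma}\label{boggio}
Let $z\in X$ and $0<R\le1$. If $\bi z\ge0$ on $(0,R)$ and $z'(R)\le0$, then $z$ is non-increasing on $(0,R]$.
\end{lemma}

\begin{proof}
We have
\[
\big(r^{N-1}(\Delta z)'\big)'=r^{N-1}\bi z,\qquad\big(r^{N+1}(z'/r)'\big)'=r^N(\Delta z)'.
\]
By the definition of $X$, both $r^{N-1}(\Delta z)'$ and $r^{N+1}(z'/r)'$ tend to $0$ as $r\to0$. The first identity therefore gives $(\Delta z)'\ge0$, and the second then gives $(z'/r)'\ge0$. Hence $z'(r)/r\le z'(R)/R\le0$ for $r\le R$.
\end{proof}

\begin{dfn}
Let $V\ge0$ be a function on $(0,1)$. A \emph{barrier} for $V$ is a function $\psi\in X$ such that
\[
\psi>0\ \text{ on }(0,1],\qquad\psi'(1)\le0,\qquad\bi\psi\ge V\psi.
\]
\end{dfn}

\noindent The next lemma is our main tool. Its proof uses the classical device of dividing by a positive super-solution \cite{PW}.

\begin{lemma}\label{mp}
Suppose that $V\ge0$ has a barrier. Let $z\in X$ be continuous on $[0,1]$, with
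\[
\bi z\ge Vz,\qquad z'(1)\le0.
\]
If $\max_{[0,1]}z\ge0$, then $\max_{[0,1]}z=z(0)$. In particular, if $z(0)<0$, then $z<0$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $\psi$ be a barrier. It is non-increasing by Lemma \ref{boggio}, so $1/\psi$ extends continuously to $[0,1]$. Suppose that $z$ attains its non-negative maximum at some $R>0$. Whether $R<1$ or $R=1$, we have $z(R)\ge0$ and $z'(R)\le0$.

We claim that $z\ge0$ on $[0,R]$. Otherwise $t:=\max_{[0,R]}(-z/\psi)$ is positive, and it is attained at a point $r_0$ where $\psi$ is finite. The function $h:=z+t\psi$ is non-negative on $(0,R]$ and vanishes at $r_0$. Moreover $\bi h\ge Vh\ge0$ on $(0,R)$ and $h'(R)\le0$. Lemma \ref{boggio} gives
\[
0=h(r_0)\ge h(R)\ge t\psi(R)>0,
\]
which is absurd. This proves the claim.

It follows that $\bi z\ge0$ on $(0,R)$, and Lemma \ref{boggio} gives $z(0)\ge z(R)$.
\end{proof}

\noindent The minimal branch supplies its own barriers.

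\begin{lemma}\label{minbar}
For $0<\la<\la^*$, the potential $V_\la:=2\la v_\la^{-3}$ has a barrier.
\end{lemma}

\begin{proof}
Fix $\mu\in(\la,\la^*)$ and put $\psi:=v_\la-v_\mu+\E$, with $\E:=(\mu-\la)/\max V_\la$. Then $\psi>0$ and $\psi'(1)=0$. Since $v_\mu\le1$, inequality (\ref{convex}) gives
\[
\bi\psi=(\mu-\la)v_\mu^{-2}+\la(v_\mu^{-2}-v_\la^{-2})\ge(\mu-\la)+V_\la(v_\la-v_\mu)\ge V_\la\psi.\qedhere
\]
\end{proof}

\section{Regularity in dimensions $1\le N\le8$}

In the two lowest dimensions, where $\bar\la<0$, the usual energy estimate is enough.

\begin{thm}\label{reg1}
If $N=1$ or $N=2$, then $u^*$ is regular.
\end{thm}

\begin{proof}
The equation gives $\int_B(\Delta u_\la)^2=\la\int_Bu_\la v_\la^{-2}$, so (\ref{stab}) with $\phi=u_\la$ becomes
\[
\int_Bu_\la(3u_\la-1)\,v_\la^{-3}\le0.
\]
Where $u_\la\ge\frac12$ the integrand is at least $\frac14v_\la^{-3}$, and elsewhere $v_\la^{-3}\le8$. Hence $\int_Bv_\la^{-3}$ is bounded independently of $\la$, and so is $\int_B(\Delta u_\la)^2$. For $N\le2$ the space $H_0^2(B)$ embeds in $C^{0,2/3}(\bar B)$. In the limit we obtain
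\[
\int_B(v^*)^{-3}<\infty\qquad\text{and}\qquad v^*(r)\le v^*(0)+Cr^{2/3}.
\]
Since $\int_B|x|^{-2}=\infty$, this forces $v^*(0)>0$.
\end{proof}

\noindent For $N\ge3$ we have $\bar\la>0$ and $r^{4/3}\in X$, so we can compare $v_\la$ with the homogeneous solution.

\begin{prop}\label{upper}
If $N\ge3$ and $0<\la<\la^*$, then
\[
v_\la(r)\le v_\la(0)+(\la/\bar\la)^{1/3}\,r^{4/3}\qquad\text{for }0\le r\le1.
\]
\end{prop}

\begin{proof}
The function $h:=(\la/\bar\la)^{1/3}r^{4/3}$ solves $\bi h=-\la h^{-2}$. By (\ref{convex}), $z:=v_\la-h$ satisfies
\[
\bi z=\la(h^{-2}-v_\la^{-2})\ge V_\la z.
\]
Also $z'(1)<0$ and $z(0)=v_\la(0)>0$. Lemmas \ref{mp} and \ref{minbar} give $z\le z(0)$.
\end{proof}

\noindent We conclude as in \cite{DDGM,CEGM}, by testing stability with nearly homogeneous functions.

\begin{thm}\label{reg2}
If $3\le N\le8$, then $u^*$ is regular.
\end{thm}

\begin{proof}
Suppose that $v^*(0)=0$. By Proposition \ref{upper}, $(v^*)^3\le(\la^*/\bar\la)r^4$. Letting $\la\nearrow\la^*$ in (\ref{stab}), we get by monotone convergence
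\[
2\bar\la\int_B\frac{\phi^2}{|x|^4}\le\int_B(\Delta\phi)^2\qquad\text{for all }\phi\in H_0^2(B).
\]
Take $\phi=r^{2-N/2}\eta(\E\log r)$, where $\E>0$ and $0\not\equiv\eta\in C_c^\infty((-\infty,0))$. In the variable $\E\log r$ the inequality reads
\[
2\bar\la\int_\IR\eta^2\le\int_\IR\Big(\frac{N(4-N)}4\,\eta+2\E\eta'+\E^2\eta''\Big)^2.
\]
Letting $\E\to0$ gives
\[
\frac{16}{81}(3N-2)(3N-8)=2\bar\la\le\frac{N^2(N-4)^2}{16}.
\]
For $N=3,\dots,8$ the left side exceeds $1,\,7,\,17,\,31,\,48,\,69$ respectively, while the right side equals $\frac9{16},\,0,\,\frac{25}{16},\,9,\,\frac{441}{16},\,64$. This is a contradiction.
\end{proof}

\section{Singularity in dimensions $N\ge9$}

Let $N\ge9$, and set
\[
M:=(N-4)(N-6),\qquad\Lambda:=27M,\qquad w:=2r^{4/3}-r^{8/3},\qquad\psi:=\frac{(1-r^2)^2}{r^2}+\frac1{200}.
\]
Both $w$ and $\psi$ belong to $X$ and are positive on $(0,1]$. We have $w(0)=0$, $w(1)=1$ and $w'(1)=\psi'(1)=0$. They satisfy the following inequalities, which are proved in the Appendix:
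\begin{align}
\bi w&\ge-\Lambda w^{-2},\label{I1}\\
\bi\psi&\ge2\Lambda w^{-3}\,\psi.\label{I2}
\end{align}
In other words, $1-w=(1-r^{4/3})^2$ is a singular sub-solution of $(P)_\Lambda$, and $\psi$ is a barrier for the potential $2\Lambda w^{-3}$. We show first that this potential dominates that of every classical radial solution.

\begin{prop}\label{lower}
Let $N\ge9$, let $u$ be a classical radial solution of $(P)_\la$, and put $v:=1-u$. Then
\[
2\la v^{-3}<2\Lambda w^{-3}\qquad\text{on }(0,1].
\]
\end{prop}

\begin{proof}
Let $h:=(\la/\Lambda)^{1/3}w$. Then $\bi h\ge-\la h^{-2}$ by (\ref{I1}). By (\ref{convex}), $z:=h-v$ satisfies
\[
\bi z\ge\la(v^{-2}-h^{-2})\ge2\la h^{-3}z=2\Lambda w^{-3}z.
\]
Also $z'(1)=0$ and $z(0)=-v(0)<0$. By (\ref{I2}) and Lemma \ref{mp}, $z<0$ on $[0,1]$, which is the assertion.
\end{proof}

\begin{thm}\label{sing}
If $N\ge9$, then $u^*$ is singular.
\end{thm}

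\begin{proof}
Suppose that $\sup_Bu^*<1$. Then $\bi u_\la$ is uniformly bounded, and elliptic estimates \cite{ADN} show that $u^*$ is a classical radial solution of $(P)_{\la^*}$. By Proposition \ref{lower} and (\ref{I2}), $\psi$ is a barrier for $V^*:=2\la^*(v^*)^{-3}$.

Consider $L:=\bi-V^*$ as an operator from the radial functions $\phi\in C^{4,1/2}(\bar B)$ with $\phi(1)=\phi'(1)=0$ to the radial functions in $C^{0,1/2}(\bar B)$. If $L\phi=0$, then $\phi$ is smooth. As $\phi(1)=0$, Lemma \ref{mp} applied to $\phi$ and to $-\phi$ gives $\max\phi=\phi(0)=\min\phi$, so $\phi\equiv0$. Thus $L$ is injective. Being a compact perturbation of the isomorphism $\bi$, it is invertible.

The implicit function theorem now provides, for some $\la>\la^*$, a smooth radial function $u<1$ with $\bi u=\la(1-u)^{-2}$ and $u(1)=u'(1)=0$. By Lemma \ref{boggio}, $u$ is non-increasing. It cannot vanish on an interval because $\bi u>0$, so $u>0$ in $B$. Hence $u$ is a classical solution of $(P)_\la$, contrary to the definition of $\la^*$.
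\end{proof}

\noindent Theorems \ref{reg1}, \ref{reg2} and \ref{sing} prove Theorem \ref{main}. The same maximum principle gives the bounds on the singular solution found in \cite{CEGM}. For the upper bound we use the generator of dilations, whose sign is also exploited in \cite{DDGM}.

\begin{cor}\label{bounds}
If $N\ge9$ and $C_0:=(\la^*/\bar\la)^{1/3}$, then
\[
1-C_0|x|^{4/3}\le u^*(x)\le1-|x|^{4/3}\qquad\text{in }B.
\]
\end{cor}

\begin{proof}
Since $v^*(0)=0$, the lower bound follows from Proposition \ref{upper}. For the upper bound, let $z:=rv_\la'-\frac43v_\la$. The identity $\bi(rv')=r(\bi v)'+4\bi v$ gives $\bi z=V_\la z$. We have $z(0)<0$, and $z'(1)=v_\la''(1)\le0$ because $v_\la'\ge0=v_\la'(1)$. By Lemmas \ref{mp} and \ref{minbar}, $z<0$. This means that $r^{-4/3}v_\la$ is decreasing, so $v_\la\ge r^{4/3}$. Now let $\la\nearrow\la^*$.
\end{proof}

\section{Appendix: Two elementary inequalities}

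Throughout, $N\ge9$, $0<r<1$ and $\rho:=r^{4/3}$, so that $w=\rho(2-\rho)$.

\begin{proof}[Proof of (\ref{I1})]
By (\ref{power}),
\[
-w^2\bi w=(a+b\rho)(2-\rho)^2,\qquad a:=\tfrac{16}{81}(3N-2)(3N-8),\quad b:=\tfrac{16}{81}(3N+2)(3N-4).
\]
The ratios $a/M$ and $b/M$ decrease with $N$, so they are largest at $N=9$:
\begin{align*}
\frac aM&=\frac{16}{81}\Big(3+\frac{10}{N-4}\Big)\Big(3+\frac{10}{N-6}\Big)\le\frac{1520}{243}<\frac{63}{10},\\
\frac bM&=\frac{16}{81}\Big(3+\frac{14}{N-4}\Big)\Big(3+\frac{14}{N-6}\Big)\le\frac{10672}{1215}<9.
\end{align*}
The three numbers $\frac7{10}+\rho$, $1-\frac\rho2$, $1-\frac\rho2$ have arithmetic mean $\frac9{10}$. Therefore
\[
-w^2\bi w\le36M\Big(\frac7{10}+\rho\Big)\Big(1-\frac\rho2\Big)^2\le36M\Big(\frac9{10}\Big)^3<27M=\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (\ref{I2})]
Since $\psi-r^{-2}$ is a combination of $1$ and $r^2$, formula (\ref{power}) gives $\bi\psi=8Mr^{-6}$. With $s:=r^{2/3}\in(0,1)$,
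\[
(2-\rho)^3-7(1-r^2)^2=(2-s^2)^3-7(1-s^3)^2=(1-2s)^2(1+4s-2s^3-2s^4)\ge0.
\]
Using this and $2-\rho\ge1$, we obtain
\[
2\Lambda w^{-3}\psi=\frac{54M}{r^6}\cdot\frac{(1-r^2)^2+r^2/200}{(2-\rho)^3}\le\frac{54M}{r^6}\Big(\frac17+\frac1{200}\Big)<\frac{8M}{r^6}=\bi\psi.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{Bog} T. Boggio, \emph{Sulle funzioni di Green d'ordine $m$}, Rend. Circ. Mat. Palermo 20 (1905), 97--135.

\bibitem{CDG} D. Cassani, J. M. do \'O, N. Ghoussoub, \emph{On a fourth order elliptic problem with a singular nonlinearity}, Adv. Nonlinear Stud. 9 (2009), 177--197.

\bibitem{CEG} C. Cowan, P. Esposito, N. Ghoussoub, \emph{The critical dimension for a fourth order elliptic problem with singular nonlinearity}, arXiv:0810.5380.

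\bibitem{CEGM} C. Cowan, P. Esposito, N. Ghoussoub, A. Moradifam, \emph{The critical dimension for a fourth order elliptic problem with singular nonlinearity}, Arch. Ration. Mech. Anal. 198 (2010), 763--787; arXiv:0904.2414.

\bibitem{DDGM} J. D\'avila, L. Dupaigne, I. Guerra, M. Montenegro, \emph{Stable solutions for the bilaplacian with exponential nonlinearity}, SIAM J. Math. Anal. 39 (2007), 565--592.

\bibitem{GG} N. Ghoussoub, Y. Guo, \emph{On the partial differential equations of electrostatic MEMS devices: stationary case}, SIAM J. Math. Anal. 38 (2007), 1423--1449.

\bibitem{GM} N. Ghoussoub, A. Moradifam, \emph{Bessel pairs and optimal Hardy and Hardy--Rellich inequalities}, Math. Ann. 349 (2011), 1--57.

\bibitem{LW} Ph. Lauren\c{c}ot, Ch. Walker, \emph{Sign-preserving property for some fourth-order elliptic operators in one dimension and radial symmetry}, arXiv:1303.2237.

\bibitem{LY} F. H. Lin, Y. S. Yang, \emph{Nonlinear non-local elliptic equation modelling electrostatic actuation}, Proc. R. Soc. A 463 (2007), 1323--1337.

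\bibitem{Mor} A. Moradifam, \emph{The singular extremal solutions of the bilaplacian with exponential nonlinearity}, Proc. Amer. Math. Soc. 138 (2010), 1287--1293; arXiv:0905.1937.

\bibitem{PB} J. A. Pelesko, D. H. Bernstein, \emph{Modeling MEMS and NEMS}, Chapman \& Hall/CRC, 2003.

\bibitem{PW} M. H. Protter, H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, 1967.

\bibitem{Sor} R. Soranzo, \emph{A priori estimates and existence of positive solutions of a superlinear polyharmonic equation}, Dynam. Systems Appl. 3 (1994), 465--487.

\end{thebibliography}

\end{document}
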